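\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\B}{\mathsf B}
\newcommand{\F}{\mathsf F}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\bv}{\mathsf{bv}}
\newcommand{\ground}{\mathbf k}

\begin{document}

\title{Minimal models and the exponential of the cobar differential}
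\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chuang and Lazarev showed that an algebra over the cobar-construction of a
differential graded operad has a minimal model which is given by sums over
trees and is homotopy equivalent to it. We give a short proof. The sum over
trees is the exponential of one derivation, the cobar differential with the
contracting homotopy written on the new edge, and the theorem follows by
computing a commutator. With coefficients in differential forms on the interval
the same argument produces the homotopy equivalence. With graphs in place of
trees it proves both statements for modular operads.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kadeishvili \cite{Kad}, an $A_\infty$-structure on a complex can
be moved to its homology. Merkulov \cite{Mer} and Kontsevich and Soibelman
\cite{KS} made the resulting operations explicit. Chuang and Lazarev \cite{CL}
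extended their formula to algebras over the cobar-construction of any admissible
operad and over the Feynman transform of a modular operad, and proved that the
minimal model so obtained is homotopy equivalent to the given algebra. Our
purpose is to derive these results directly from the definition of the cobar
differential.

The proof in \cite{CL} describes an auxiliary operad by two-colored trees,
identifies a part of it with a double cobar-construction, and reads off the
formula from a map into a triple cobar-construction. Several other routes are
known. One can check the formula by cancelling trees in pairs, as in \cite{KS}
and in the treatment of Loday and Vallette \cite[Section 10.3]{LV}, which follows
Van der Laan; the comparison with the original algebra is then a second
calculation. One can use the perturbation lemma, after extending the homotopy to
tensor powers and proving that the outcome respects the (co)algebra structure
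\cite{Ber,CL3}. One can solve a fixed point equation and show recursively that
two error terms vanish, as Getzler \cite{Get} does for $L_\infty$-algebras,
following Fukaya. Dotsenko, Shadrin and Vallette \cite{DSV} integrate pre-Lie
algebras and apply two gauge transformations. Petersen's inductive argument
\cite{Pet} is elementary but gives no formula. For quantum $L_\infty$-algebras,
an instance of the modular case, there are proofs by Batalin--Vilkovisky
integration \cite{BM} and by the perturbation lemma \cite{DJP}.

The proof below uses one device. For an operator $a$, let $\partial_a$ split a
vertex of a tree as the cobar differential does, and write $a$ on the new edge.
The derivations $\partial_a$ commute, and $[d,\partial_a]=-\partial_{da}$. If
$ds=1-t$, it follows that
\begin{equation}\label{key}
(d+\partial_1)\,e^{\partial_s}=e^{\partial_s}\,(d+\partial_t).
\end{equation}
Since $e^{\partial_s}$ turns a vertex into the sum of all trees, this identity
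says that the sum satisfies the required relations. There is no resolution,
induction or perturbation lemma, and no sign other than Koszul's. The homotopy
equivalence and the modular case need no further identity. Unlike
\cite{Ber,DSV}, we do not write down $\infty$-morphisms: equivalence is
understood, as in \cite{CL}, as homotopy of operad maps.

The model for (\ref{key}) comes from renormalization theory. In Costello's form
\cite[Chapter 5]{Cos} of the Wilson--Polchinski flow \cite{Pol}, the exponential
of contraction with a propagator intertwines two Batalin--Vilkovisky
differentials; see \cite{JPZ} for the homotopies which this flow produces. Those
operators have order two and act on the exponential of an action functional. What
we add is to place the identity in the operad itself, where the operators are
nilpotent derivations and the particular operad plays no role. The cancellation
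which (\ref{key}) performs is the one done by hand in \cite{KS,LV}. The idea of
obtaining homotopies by relaxing $ds=1-t$ to $ds=1-u^2$, with $u$ not idempotent,
is taken from \cite[Theorem 4.14]{CL}.

\subsection{The case of $A_\infty$-algebras}\label{Ainf}
Here is the construction in the most familiar example. Regard the odd operations
$m_2,m_3,\ldots$ of a shifted $A_\infty$-algebra as free symbols. Then
$\partial_a$ is the derivation which kills unary operators and satisfies
\[
\partial_a m_n=-\sum_{\substack{i+j+k=n\\ 2\leq j<n}}
m_{i+1+k}(\id^{\otimes i}\otimes\, a\,m_j\otimes\id^{\otimes k}).
\]
The $A_\infty$-relations say that the boundary of the operation $m_n$ is
$\partial_1m_n$. The operations of the minimal model are
$\tilde m_n=t\,(e^{\partial_s}m_n)\,t^{\otimes n}$; for instance
\[
\tilde m_3=t\bigl(m_3-m_2(sm_2\otimes\id)-m_2(\id\otimes\, sm_2)\bigr)t^{\otimes3}.
\]
A tree with $k$ internal edges occurs $k!$ times in $\partial_s^km_n$, once for
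each order of creating its edges, and therefore once in the exponential.

\subsection{Notation and conventions}
Vector spaces are $\mathbb Z/2$-graded over a field $\ground$ of characteristic
zero, and `dg' stands for `differential graded'. Commutators are graded. Tensor
factors are permuted by the Koszul rule, so tensor products may be indexed by
unordered finite sets. We write $\Pi X=\kappa\otimes X$, where $\kappa$ is an odd
symbol; thus $d(\kappa x)=-\kappa\,dx$. The endomorphism operad of a dg vector
space $(V,d_V)$ is $\cE(V)$, and $da$ means $[d_V,a]$ for an operator $a$ on $V$.
Statements of \cite{CL} are numbered as in the 2008 preprint.

Until Section~\ref{modular}, $\cP$ is an \emph{admissible} dg operad: its
components $\cP(n)$, $n\geq1$, are finite-dimensional and $\cP(1)=\ground$. An
\emph{$n$-tree}, $n\geq2$, is a rooted tree with leaves numbered $1,\ldots,n$ in
which the set $\In(v)$ of inputs of each vertex $v$ has at least two elements.
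Such a tree has no nontrivial automorphisms, and sums over trees are taken over
isomorphism classes. The root and the leaves are the \emph{legs}. By an
\emph{edge} we mean an internal one; an $n$-tree $T$ has at most $n-2$ edges,
forming the set $\Edge(T)$.

Put $\cP(T)=\bigotimes_v\cP(\In(v))$. Composition along an edge $e$ is a chain
map $c_e:\cP(T)\to\cP(T/e)$. By the operad axioms, the composite $c_I$ of these
maps over a set $I$ of edges is independent of the order. For $I=\Edge(T)$ it is
denoted by $\mu_T:\cP(T)\to\cP(n)$.

Section~\ref{labelled} introduces the derivations $\partial_a$. The minimal model
is constructed in Section~\ref{main} and compared with the original algebra in
Section~\ref{homotopy}. Section~\ref{modular} treats modular operads.

\section{Cobar-constructions with labelled edges}\label{labelled}

The cobar-construction $\B\cP$ \cite{GK} is the free operad on the spaces
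$\Pi\cP(n)^*$, $n\geq2$. Each vertex of a tree thus carries a copy of $\kappa$,
which we assign to the edge or root leaving that vertex. This gives
\[
\B\cP(n)=\bigoplus_T(\Pi\ground)^{\otimes\Edge(T)}\otimes\Pi\cP(T)^*,\qquad n\geq2.
\]
Composition is grafting, the $\kappa$ at the root of the upper tree passing to
the new edge. The differential is $d+\partial$, where $d$ comes from $\cP$ and,
for $y$ in the summand of $T$,
\[
\partial y=\sum_{(T',e)}\kappa_e\otimes c_e^*y .
\]
The sum runs over the \emph{expansions} of $T$, that is, the pairs $(T',e)$ with
$T'/e=T$. An expansion is a choice of a vertex of $T$ and of a way to split it.
The unit of $\B\cP$ is freely adjoined, and we omit it when defining maps out of
$\B\cP$.

Fix a unital dg operad $\cE$ and a map of dg operads $f:\B\cP\to\cE$, and put
$A=\cE(1)$.

\begin{defi}
The space of \emph{labelled trees} is
\[
\cL(n)=\bigoplus_T(\Pi A)^{\otimes\Edge(T)}\otimes\Pi\cP(T)^*,\qquad n\geq2,
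\]
with the differential $d$ induced from $A$ and $\cP$. For $a\in A$ set
\[
\partial_ay=\sum_{(T',e)}(\kappa a)_e\otimes c_e^*y .
\]
\end{defi}

The operator $\partial_a$ is linear in $a$ and has parity opposite to $a$. It
adds an edge, so it is nilpotent on $\cL(n)$.

\begin{lem}\label{commute}
For $a,b\in A$ we have $[d,\partial_a]=-\partial_{da}$ and
$[\partial_a,\partial_b]=0$. For odd $s\in A$ and $x\in\Pi\cP(n)^*$,
\[
e^{\partial_s}x=\sum_T\iota_T\mu_T^*x,\qquad\text{where }\
\iota_T(y)=(\kappa s)^{\otimes\Edge(T)}\otimes y .
\]
\end{lem}

\begin{proof}
The first identity holds because $c_e^*$ is a chain map and
$d(\kappa a)=-\kappa\,da$. Iterating the definition gives
\begin{equation}\label{iterate}
\partial_{a_1}\cdots\partial_{a_k}y=\sum
(\kappa a_1)_{e_1}\otimes\cdots\otimes(\kappa a_k)_{e_k}\otimes
c^*_{\{e_1,\ldots,e_k\}}y,
\end{equation}
summed over trees with a list $e_1,\ldots,e_k$ of distinct edges whose
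contraction gives the tree of $y$. For $k=2$, exchanging the names of $e_1$ and
$e_2$ proves the second identity. Now let $y=x$ and $a_1=\cdots=a_k=s$. As
$\kappa s$ is even, the $k!$ listings of the edges of a tree $T$ with $k$ edges
all contribute $\iota_T\mu_T^*x$.
\end{proof}

On returning the symbols $\kappa$ to their vertices, a labelled tree becomes a
tree with a generator $x_v$ of $\B\cP$ at each vertex and an element $a_e\in A$
on each edge. Its \emph{amplitude} is the composite in $\cE$ of the operations
$f(x_v)$ and $a_e$ along the tree. This defines an even map $Z:\cL\to\cE$.

\begin{lem}\label{amplitude}
We have $dZ=Z(d+\partial_1)$.
\end{lem}

\begin{proof}
Apply the Leibniz rule to an amplitude. An edge contributes $da_e$ and a vertex
contributes $df(x_v)=f(dx_v)+f(\partial x_v)$. The terms $da_e$ and $f(dx_v)$
make up $Zd$. The terms $f(\partial x_v)$ split a vertex and put the identity on
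the new edge, so they make up $Z\partial_1$.
\end{proof}

\section{Main construction}\label{main}

For even $u\in A$, let $Z_u(y)=u\circ Z(y)\circ u^{\otimes n}$ be the amplitude
of $y\in\cL(n)$ with $u$ placed on all legs.

\begin{prop}\label{transfer}
Let $s\in A$ be odd and $u\in A$ even, with $du=0$ and $ds=1-u^2$. Then the
formula
\[
f_{s,u}(x)=Z_u(e^{\partial_s}x)=\sum_TZ_u\,\iota_T\,\mu_T^*x,
\qquad x\in\Pi\cP(n)^*,
\]
defines a map of dg operads $f_{s,u}:\B\cP\to\cE$.
\end{prop}

\begin{proof}
Make $\cL$ into a non-unital operad by grafting as in $\B\cP$ and labelling the
new edge by $u^2$. Let $\lambda:\B\cP\to\cL$ label every edge by $u^2$. It
suffices to see that each of the arrows
\[
(\B\cP,\,d+\partial)\xrightarrow{\ \lambda\ }(\cL,\,d+\partial_{u^2})
\xrightarrow{\ e^{\partial_s}\ }(\cL,\,d+\partial_1)
\xrightarrow{\ Z_u\ }(\cE,\,d)
\]
preserves compositions and differentials.

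For $\lambda$ this follows from the definitions and $d(u^2)=0$. The map $Z_u$
preserves compositions, since two legs carrying $u$ join to an edge carrying
$u^2$. It preserves differentials by Lemma~\ref{amplitude} and $du=0$.

Every vertex of a grafted tree lies in exactly one of the two pieces, so
$\partial_s$ is an even derivation and $e^{\partial_s}$ preserves compositions.
By Lemma~\ref{commute},
\[
[d+\partial_1,\partial_s]=-\partial_{ds}=\partial_{u^2}-\partial_1,
\]
and this operator commutes with $\partial_s$. Hence
$[d+\partial_1,e^{\partial_s}]=e^{\partial_s}(\partial_{u^2}-\partial_1)$, that
is, $(d+\partial_1)e^{\partial_s}=e^{\partial_s}(d+\partial_{u^2})$.
\end{proof}

It is visible from the formula that, for any map $g:\cE\to\cE'$ of unital dg
operads,
\begin{equation}\label{natural}
g\circ f_{s,u}=(g\circ f)_{g(s),g(u)},\qquad\text{and that}\qquad f_{0,1}=f.
\end{equation}

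We now recall the terms in which the theorem is stated in \cite{CL}. A
\emph{Hodge decomposition} of a dg vector space $V$ consists of an odd operator
$s$ and an even operator $t$ with
\begin{equation}\label{hodge}
s^2=st=ts=0,\qquad t^2=t,\qquad dt=0,\qquad ds=1-t.
\end{equation}
It is \emph{canonical} if $d_V$ vanishes on $\im t$. In that case
$\im t\cong H(V)$, because $t$ is homotopic to the identity, and the operations
$t\circ\varphi\circ t^{\otimes n}$ form a copy of $\cE(H(V))$ in $\cE(V)$.

For a dg operad $\cO$, let $\BV\cO$ be obtained by adjoining unary operations
$s,t$ subject to (\ref{hodge}). Let $\bv\cO$ be the suboperad, with unit $t$, of
elements $t\circ y\circ t^{\otimes n}$. Setting $s=0$, $t=1$ gives a map
$q:\BV\cO\to\cO$, and an $\cO$-algebra $V$ with a canonical Hodge decomposition
gives a map $h:\BV\cO\to\cE(V)$.

\begin{defi}[{\cite[Definition 3.1]{CL}}]
A \emph{minimal model} of $V$ is an $\cO$-algebra structure, on $V$ or on $H(V)$,
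of the form $h\circ k$, where $k:\cO\to\bv\cO$ is a map of dg operads with
$q\circ k=\id$.
\end{defi}

\begin{theorem}[{\cite[Theorem 3.2]{CL}}]\label{main1}
Let $f:\B\cP\to\cE(V)$ be a $\B\cP$-algebra and $(s,t)$ a canonical Hodge
decomposition of $V$. Then the maps
\[
m_n=\sum_TZ_t\circ\iota_T\circ\mu_T^*:\
\Pi\cP(n)^*\to\Hom(H(V)^{\otimes n},H(V)),
\]
where $T$ runs over all $n$-trees, define a $\B\cP$-algebra structure on $H(V)$,
and this structure is a minimal model of $V$.
\end{theorem}

\begin{proof}
Since $t^2=t$, Proposition~\ref{transfer} applies with $u=t$. The map $f_{s,t}$
takes values in $\cE(H(V))$ and restricts to $m_n$ on generators.

Next apply the proposition to the inclusion $j$ of $\cO=\B\cP$ in $\BV\cO$. The
map $k=j_{s,t}$ takes values in $\bv\cO$, and (\ref{natural}) gives
$q\circ k=\id_{0,1}=\id$ and $h\circ k=f_{s,t}$.
\end{proof}

\begin{rem}
The summand of $T$ has the given operations at the vertices, $s$ on the edges and
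$t$ on the legs. The sign of the identification $\iota_T$ is left implicit in
\cite{CL}; here it is fixed by writing $\kappa s$ on each edge. Moving $s$ to its
customary place, to the left of the operation whose output it receives, exchanges
$\kappa$ and $s$. This accounts for the sign $-1$ per edge in Section~\ref{Ainf}.
\end{rem}

\section{Homotopy equivalence of minimal models}\label{homotopy}

Let $D=\ground[z,dz]$ be the algebra of polynomial forms on the interval, with
evaluation maps $\ev_0,\ev_1:D\to\ground$.

\begin{defi}[{\cite[Definitions 4.6 and 4.8]{CL}}]
Two algebra structures $f_0,f_1:\cO\to\cE(V)$ are \emph{homotopy equivalent} if
some map of dg operads $\cO\to\cE(V)\otimes D$ becomes $f_i$ under $\ev_i$ for
$i=0,1$.
\end{defi}

\begin{theorem}[cf.\ {\cite[Corollary 4.17]{CL}}]\label{equivalent}
Let $f:\B\cP\to\cE(V)$ be a $\B\cP$-algebra. For any two Hodge decompositions
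$(s_0,t_0)$ and $(s_1,t_1)$ of $V$, the structures $f_{s_0,t_0}$ and
$f_{s_1,t_1}$ are homotopy equivalent. In particular, the minimal models of
Theorem~\ref{main1}, regarded as structures on $V$, are homotopy equivalent to
$f$ and to one another.
\end{theorem}

\begin{proof}
In $\cE(V)(1)\otimes D$ put
\[
w=(1-z)s_0+zs_1,\qquad u=1-dw,\qquad s=w+\tfrac12(wu+uw).
\]
Then $du=0$ and $ds=(1-u)(1+u)=1-u^2$. Proposition~\ref{transfer} gives a map of
dg operads $(f\otimes1)_{s,u}:\B\cP\to\cE(V)\otimes D$. Under $\ev_i$ we have
$w\mapsto s_i$ and $u\mapsto1-ds_i=t_i$, so $s\mapsto s_i$ by (\ref{hodge}). By
(\ref{natural}) our map becomes $f_{s_i,t_i}$. To compare with $f$ itself, take
$(s_1,t_1)=(0,1)$.
\end{proof}

\begin{rem}
For $(s_1,t_1)=(0,1)$ the pair $(s,u)$ is the one in the proof of
\cite[Theorem 4.14]{CL}. Two general decompositions are compared there by
transitivity of homotopy, which is deduced from the Schlessinger--Stasheff
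theorem. Interpolating linearly in $w$ makes that step unnecessary.
\end{rem}

\section{Minimal models in the modular case}\label{modular}

We use the language of \cite{GeK}. Let $\cP$ be a modular
$\Det^\epsilon$-operad, $\epsilon\in\{0,1\}$, with finite-dimensional components,
so that its Feynman transform is defined. For a stable graph $G$ put
\[
\cP(G)=\Det^\epsilon(G)\otimes\bigotimes_v\cP((g(v),\Flag(v))).
\]
As before there are chain maps $c_e:\cP(G)\to\cP(G/e)$ whose composites are
independent of the order, and contracting all edges gives
$\mu_G:\cP(G)\to\cP((g,n))$. The Feynman transform is the free twisted modular
operad on $\cP^*$, with differential $d+\partial$:
\[
\F\cP((g,n))=\bigoplus_G
\bigl[(\Pi\ground)^{\otimes\Edge(G)}\otimes\cP(G)^*\bigr]_{\Aut G},
\qquad
\partial y=\frac12\sum_{(G',e)}\kappa_e\otimes c_e^*y .
\]
Here $G$ runs over the stable graphs of genus $g$ with $n$ numbered legs. An
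expansion $(G',e)$ of $G$ is now a stable graph built on the half-edges of $G$
and an \emph{ordered} pair of new ones, which form an edge $e$ with $G'/e=G$. The
factor $\frac12$ compensates for the ordering. (Thus $\partial$ is adjoint to the
sum of all edge contractions, when coinvariants are identified with invariants by
summing over the group.)

An $\F\cP$-algebra is a dg vector space $V$ with an inner product and a map $f$
from $\F\cP$ to the correspondingly twisted endomorphism operad $\cE(V)$. Up to
parity shifts, the components of $\cE(V)$ are the tensor powers of $V$, and legs
are glued by the inner product. The operators $s,t$ of a Hodge decomposition are
required to be self-adjoint. Likewise $\BV\cO$ is formed by adjoining
self-adjoint unary operations $s,t$ \cite{CL2}. Minimal models and homotopy
equivalence are then defined as above.

Let $A$ be the complex of self-adjoint operators on $V$, and put
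\[
\cL((g,n))=\bigoplus_G
\bigl[(\Pi A)^{\otimes\Edge(G)}\otimes\cP(G)^*\bigr]_{\Aut G},
\qquad
\partial_ay=\frac12\sum_{(G',e)}(\kappa a)_e\otimes c_e^*y .
\]
The amplitude $Z$ applies $f$ at the vertices, applies the label of each edge to
one of its two halves, and glues. By self-adjointness the choice of half is
immaterial, so $Z$ is well defined on coinvariants. The map $Z_u$ in addition
applies $u$ to all legs, and $\iota_G(y)$ is the class of
$(\kappa s)^{\otimes\Edge(G)}\otimes y$. These definitions serve equally for the
target $\cE(V)\otimes D$, with labels in $A\otimes D$, and for the target
$\BV\F\cP$, with labels in the span of $1,s,t$.

\begin{theorem}[cf.\ {\cite[Theorem 5.3 and Corollary 5.8]{CL}}]\label{main2}
Let $V$ be an $\F\cP$-algebra with a canonical Hodge decomposition $(s,t)$. Then
the maps
\[
m_{g,n}=\sum_G\frac1{|\Aut G|}\,Z_t\circ\iota_G\circ\mu_G^*:\
\cP((g,n))^*\to\cE(H(V))((g,n))
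\]
define a minimal model of $V$. As a structure on $V$ it is homotopy equivalent to
the given one, and to the one obtained from any other canonical Hodge
decomposition.
\end{theorem}

\begin{proof}
We go through the preceding proofs. A stable graph has at most $3g-3+n$ edges, so
$\partial_a$ is nilpotent on $\cL((g,n))$. Formula (\ref{iterate}) holds with a
factor $2^{-k}$, the sum being over isomorphism classes of graphs equipped with a
list of $k$ distinct oriented edges and an identification of the contracted graph
with the graph of $y$. The two commutators in Lemma~\ref{commute} follow as
before. A graph $G$ with $k$ edges has $2^kk!$ such lists. The group $\Aut G$
permutes them freely, since an automorphism fixing all half-edges is trivial.
Hence, for $x\in\cP((g,n))^*$,
\[
e^{\partial_s}x=\sum_G\frac1{|\Aut G|}\,\iota_G\mu_G^*x .
\]
The proof of Lemma~\ref{amplitude} is unchanged.

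In Proposition~\ref{transfer}, composition in $\cL$ now glues two legs, of
different graphs or of the same graph, into an edge labelled $u^2$. Gluing
changes neither the vertices nor the half-edges at a vertex, so it does not
affect the expansions, and $\partial_s$ is still a derivation. The map $Z_u$
preserves gluing because the self-adjoint operator $u$ can be moved from one half
of the new edge to the other. The rest of the proof of the proposition is the
same.

Theorems~\ref{main1} and~\ref{equivalent} were deduced from the proposition and
(\ref{natural}) alone. It remains to note that the labels $u^2$ and $s$ in the
proof of Theorem~\ref{equivalent}, as well as $u$, are self-adjoint. Indeed $1$
and $w$ are, and self-adjointness is preserved by $d$ and by the anticommutator
with an even self-adjoint operator.
\end{proof}

\begin{rem}
No factor $1/|\Aut G|$ is displayed in \cite[Theorem 5.3]{CL}. It is absorbed in
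$\mu_G^*$ if one regards $\mu_G$ as a map on $\cP(G)_{\Aut G}$ and identifies
coinvariants with invariants as we did for $\partial$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} A. Berglund. \emph{Homological perturbation theory for algebras
over operads.} Algebr. Geom. Topol. 14 (2014), 2511--2548.

\bibitem{BM} C. Braun, J. Maunder. \emph{Minimal models of quantum homotopy Lie
algebras via the BV-formalism.} \texttt{arXiv:1703.00082}.

\bibitem{CL2} J. Chuang, A. Lazarev. \emph{Dual Feynman transform for modular
operads.} \texttt{arXiv:0704.2561}.

\bibitem{CL} J. Chuang, A. Lazarev. \emph{Feynman diagrams and minimal models for
operadic algebras.} J. London Math. Soc. 81 (2010), 317--337,
\texttt{arXiv:0802.3507}.

\bibitem{CL3} J. Chuang, A. Lazarev. \emph{On the perturbation algebra.}
\texttt{arXiv:1703.05296}.

\bibitem{Cos} K. Costello. \emph{Renormalization and effective field theory.}
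Mathematical Surveys and Monographs 170, American Mathematical Society, 2011.

\bibitem{DSV} V. Dotsenko, S. Shadrin, B. Vallette. \emph{Pre-Lie deformation
theory.} Mosc. Math. J. 16 (2016), 505--543, \texttt{arXiv:1502.03280}.

\bibitem{DJP} M. Doubek, B. Jur\v{c}o, J. Pulmann. \emph{Quantum $L_\infty$
algebras and the homological perturbation lemma.} \texttt{arXiv:1712.02696}.

\bibitem{Get} E. Getzler. \emph{Maurer--Cartan elements and homotopical
perturbation theory.} \texttt{arXiv:1802.06736}.

\bibitem{GeK} E. Getzler, M. Kapranov. \emph{Modular operads.} Compositio Math.
110 (1998), 65--126.

\bibitem{GK} V. Ginzburg, M. Kapranov. \emph{Koszul duality for operads.} Duke
Math. J. 76 (1994), 203--272.

\bibitem{JPZ} B. Jur\v{c}o, J. Pulmann, M. Zika. \emph{Homotopies in
Batalin--Vilkovisky formalism.} \texttt{arXiv:2606.30965}.

\bibitem{Kad} T. Kadeishvili. \emph{The algebraic structure in the homology of an
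$A(\infty)$-algebra.} Soobshch. Akad. Nauk Gruzin. SSR 108 (1982), 249--252.

\bibitem{KS} M. Kontsevich, Y. Soibelman. \emph{Homological mirror symmetry and
torus fibrations.} Symplectic geometry and mirror symmetry (Seoul, 2000), World
Scientific, 2001, 203--263.

\bibitem{LV} J.-L. Loday, B. Vallette. \emph{Algebraic operads.} Grundlehren der
mathematischen Wissenschaften 346, Springer, 2012.

\bibitem{Mer} S. Merkulov. \emph{Strong homotopy algebras of a K\"ahler
manifold.} Internat. Math. Res. Notices 1999, no. 3, 153--164.

\bibitem{Pet} D. Petersen. \emph{A closer look at Kadeishvili's theorem.} Higher
Structures 4 (2020), no. 2, 211--221.

\bibitem{Pol} J. Polchinski. \emph{Renormalization and effective Lagrangians.}
Nuclear Phys. B 231 (1984), 269--295.

\end{thebibliography}
\end{document}
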